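\documentclass{article}
\usepackage[text={6.0in,8.6in},centering]{geometry}
\usepackage{amsthm,amsmath,amssymb}
\usepackage[colorlinks,citecolor=blue]{hyperref}

\newtheorem*{theorem*}{Theorem}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}{Corollary}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{remark}{Remark}[section]
\newtheorem{example}{Example}[section]
\newtheorem{definition}{Definition}[section]

\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\newcommand{\Prob}{\mathbb P}
\newcommand{\cE}{\mathcal E}
\newcommand{\cR}{\mathcal R}
\newcommand{\OPT}{\mathrm{OPT}}
\newcommand{\ov}{\mathrm{ov}}
\newcommand{\dom}{\operatorname{dom}}
\newcommand{\ER}{Erd\H{o}s--R\'enyi}

\begin{document}

\begin{center}
{\bf\Large Optimal Overlap for Graph Matching with\\[3pt] General and Unknown Edge Weight Distributions}

\vspace*{.2in}
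Claude. Autonomous unpublished manuscript
\end{center}

\begin{abstract}
Graph matching asks for the hidden correspondence between the vertices of two correlated networks. Its statistical limits are largely understood for binary and for Gaussian edges, but the weights of real networks are seldom of either kind, and their joint distribution is seldom known. We study the model in which corresponding edge weights follow a general joint distribution with bounded R\'enyi divergence of order $3/2$ from the product of its marginals. We show that the vertices that can be matched are those of the subgraph maximizing total log-likelihood ratio minus $\log n$ per vertex. The bounds are nonasymptotic, and they determine the price $\log n$ up to an additive constant. We also give an estimator, based on discretization, that matches the same vertices without knowing the distribution, provided that binning loses little mutual information. Consequences include a scalar variational formula for the optimal overlap and an all-or-nothing transition whose window has constant width, which is new even for Gaussian weights. For \ER{} graphs of density $p=n^{-\alpha+o(1)}$, we determine the optimal overlap at the exceptional exponents left open by Du, whenever $pn^\alpha$ tends to zero or infinity.
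\end{abstract}

\section{Introduction}

Many datasets consist of two networks on the same population, recorded without a common labeling of the vertices. Recovering the correspondence from the edges is called graph matching. It arises in the de-anonymization of social networks~\cite{NS09} and in the comparison of protein interaction networks~\cite{SXB08}.

In the usual statistical model, the weights of corresponding edges are independent draws from a bivariate distribution $P$. Two choices of $P$ have received nearly all the attention: correlated Bernoulli variables~\cite{PG11} and correlated Gaussians. For Gaussian weights and for dense \ER{} graphs, the fraction of vertices that can be matched jumps from zero to one when the mutual information of $P$ crosses $2\log n/n$~\cite{Gan21,WXY22}. For sparser \ER{} graphs there is an intermediate phase, governed by dense subgraphs of the graph of common edges~\cite{DD23,Du25}. The two phenomena have been established by different methods.

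Edge weights such as call durations or co-expression levels fit neither model. Wu, Xu, and Yu raised the problem of general weight distributions in their work on detecting correlation~\cite[Section 6]{WXY23}. They also formulated the recovery problem for general $P$, and solved it in the Gaussian and dense Bernoulli cases~\cite{WXY22}. To our knowledge, the optimal overlap for general $P$ has remained open even when $P$ is known.

In this paper we characterize the optimal overlap for general $P$ and show that it can be attained when $P$ is unknown. Weight each pair of vertices by the log-likelihood ratio of its two observations, and charge $\log n$ for each vertex. We call the most profitable vertex set the \emph{information core}. Up to a bounded change in the charge, the core can be matched and nothing else can. This one statement covers dense and sparse networks and discrete and continuous weights. Since it is accurate to an additive constant, where earlier results lose a factor $1\pm o(1)$, it also improves what is known for the two classical models.

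Our treatment of unknown $P$ takes its key idea from the work of Xu, Jog, and Loh~\cite{XJL20} on community estimation in the weighted stochastic block model. They transform and bin the weights, fit the likelihood of the resulting labeled network, and observe that optimality requires only that binning preserve one divergence. The densities themselves need not be estimated well. We show that the same principle holds for graph matching, with mutual information as the divergence. There is one important difference. In the block model, a spectral method supplies a preliminary clustering from which the label probabilities are learned. Near the matching threshold no such preliminary estimate is available, so we fit the label probabilities and a partial matching jointly. The fit is controlled by a new inequality for the edge orbits of a permutation, and the same inequality yields the converse. Like the estimators in~\cite{DD23,Du25,WXY22}, ours uses exhaustive search, and we make no claim of computational efficiency.

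Section~\ref{sec:model} defines the model and the cores. Section~\ref{sec:overview} summarizes the results and compares them with the literature. The estimator is described in Section~\ref{sec:alg}, and the formal statements are in Section~\ref{sec:main}. Section~\ref{sec:sketch} presents the main steps of the argument, and Section~\ref{sec:conclusion} lists open questions. Complete proofs are in the appendices.

\paragraph{Notation:} Let $\cE$ be the set of unordered pairs in $[n]=\{1,\dots,n\}$, let $N=|\cE|$, and let $\cE(S)$ be the set of pairs inside $S\subseteq[n]$. For an array $(x_e)_{e\in\cE}$, put $x(S)=\sum_{e\in\cE(S)}x_e$. A map on vertices acts on pairs in the natural way. Logarithms are natural, and $x_+=\max(x,0)$. The letter $C$ denotes a constant that may change from line to line. It is universal, except in Appendices~\ref{app:limits} and~\ref{app:examples}, where it may depend on the constants in the hypotheses.

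\section{Model and problem formulation}\label{sec:model}

\subsection{Correlated weighted graphs}

Let $n\ge2$, and let $P$ be a distribution on $\R^2$ with marginals $\mu$ and $\nu$. It may depend on $n$. Weight zero represents a missing edge, so sparse networks are included.

\begin{definition}[Correlated weighted graphs]
Draw a uniformly random permutation $\pi^*$ of $[n]$. Given $\pi^*$, draw the pairs $(A_e,B_{\pi^*(e)})$, $e\in\cE$, independently from $P$. The observation is $(A,B)$.
\end{definition}

Put $Q=\mu\otimes\nu$. We assume that $P$ has a density $\ell=dP/dQ$, and we choose a version with $\int\ell(x,y)\,\mu(dx)=1$ for every $y$. Define
\[
w=\log\ell,\qquad I=\E_Pw,\qquad \kappa=\E_Q\,\ell^{3/2},\qquad D=2\log\kappa .
\]
Thus $I$ is the mutual information of $P$, and $D\ge I$ is the R\'enyi divergence of order $3/2$ of $P$ from $Q$. Our only other standing assumption is $D<\infty$.

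The bounds are sharpest when $D=O(1)$. This is a weak requirement, since the transitions we study occur when $I$ is of order $\log n/n$. For instance, $D\le\log\E_Q\ell^2\le\log2$ for every distribution on $\{0,1\}^2$.

\subsection{Matching estimation}

A \emph{partial matching} is an injection $\sigma$ from a set $\dom\sigma\subseteq[n]$ into $[n]$. We write $|\sigma|=|\dom\sigma|$, and we let $T(\sigma)=\{v\in\dom\sigma:\sigma(v)=\pi^*(v)\}$ be the set of correctly matched vertices.

\begin{definition}
The \emph{overlap} of an estimator $\hat\pi=\hat\pi(A,B)$ is $\ov(\hat\pi)=|T(\hat\pi)|/n$. The \emph{optimal overlap} $\OPT$ is the supremum of $\E\,\ov(\hat\pi)$ over all estimators, including randomized ones and ones that know $P$.
\end{definition}

\subsection{Information cores}

Let $w_e=w(A_e,B_{\pi^*(e)})$. These variables are independent and identically distributed, with mean $I$. Put
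\[
f(S)=w(S)-|S|\log n .
\]

\begin{definition}
For $t\in\R$, the \emph{information core} $U_t$ is a set $S\subseteq[n]$ maximizing $f(S)-t|S|$, with ties broken by a fixed rule. Its expected relative size is $\omega(t)=\E|U_t|/n$.
\end{definition}

The function $\omega$ is nonincreasing. It involves no permutations, and it depends on $P$ only through the distribution of the real random variable $w$.

\section{Overview of main results}\label{sec:overview}

Naming the partner of a vertex takes about $\log n$ nats, and the pairs inside $S$ supply $w(S)$ nats toward matching $S$. Our results say that this accounting is correct to within $O(1)$ nats per vertex.

\begin{theorem*}{\bf (Informal statement)}
Suppose $D=O(1)$, and let $t_n\to\infty$ arbitrarily slowly. Some estimator correctly matches all but $o(n)$ vertices of $U_{t_n}$, and no estimator correctly matches more than $o(n)$ vertices outside $U_{-t_n}$. In particular,
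\[
\omega(t_n)-o(1)\le\OPT\le\omega(-t_n)+o(1).
\]
\end{theorem*}

\begin{theorem*}{\bf (Informal statement)}
An estimator that does not know $P$ also matches all but $o(n)$ vertices of $U_{t_n}$, provided that discretizing the weights into about $\sqrt{n/\log n}$ bins reduces $I$ by $o(t_n/n)$.
\end{theorem*}

In Section~\ref{sec:limits} we evaluate these bounds. The limit depends on two features of $P$: the rare pairs that each carry information of order $\log n$, and the total information spread over all other pairs.

\subsection{Relation to previous work}

The closest result is due to Du~\cite{Du25}, building on Ding and Du~\cite{DD23}. In their model, two graphs are obtained from $G(n,p)$ by keeping each edge independently with probability $s$, where $p=n^{-\alpha+o(1)}$ and $nps^2=\lambda$. Let $m_\lambda$ be the limiting distribution of balanced loads in $G(n,\lambda/n)$~\cite{AS16,Haj90}. Du shows that the optimal overlap lies asymptotically between $m_\lambda((1/\alpha,\infty))$ and $m_\lambda([1/\alpha,\infty))$. He leaves open its value when $1/\alpha$ is an atom of $m_\lambda$, singling out $\alpha=1$. The same gap remains in Vassaux's extension to inhomogeneous unweighted graphs~\cite{Vas26}. Corollary~\ref{cor:atoms} closes it for \ER{} graphs outside the window $p\asymp n^{-\alpha}$.

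Du also explains heuristically why the posterior should be governed by the maximizer of a functional such as $f$, although his proofs follow another route. Our argument makes that heuristic rigorous for general $P$, and Proposition~\ref{prop:stable} extends his stability lemma to weights of both signs. The decomposition of a permutation into edge orbits is standard~\cite{CK17,WXY22}, and the trade-off between short cycles and their number is central to~\cite{DD23}. What we add is a choice of exponents in H\"older's inequality that makes this trade-off exact for every $P$.

For Gaussian weights with correlation $\rho$, Ganassali~\cite{Gan21} and Wu, Xu, and Yu~\cite{WXY22} located the threshold at $n\rho^2=(4+o(1))\log n$. The sharpest converse for partial recovery that we know of is in the proof of Vassaux and Massouli\'e~\cite{VM25}, which reaches $n\rho^2=4\log n-4(\log n)^{4/5}$. Corollary~\ref{cor:aon} needs only $n\rho^2-4\log n\to-\infty$.

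Beyond these two models, Shirani, Garg, and Erkip~\cite{SGE20} give sufficient conditions and necessary conditions for matching graphs with finitely many edge labels. Piccioli et al.~\cite{PSSZ22} discuss message passing for sparse weighted graphs. Neither work determines the optimal overlap.

\paragraph{Other notions of recovery:} Oren-Loberman, Paslev, and Huleihel~\cite{OPH24} study the detection of dependence for a general known $P$. Their bounds are sharp under conditions that include $\chi^2(P\|Q)=O(I)$, which excludes sparse networks. Exact recovery in the classical models is treated in~\cite{CK17,Gan21,WXY22}. We do not address either task.

\section{Estimation algorithm}\label{sec:alg}

\subsection{Outline of algorithm}

The estimator has three stages.
\begin{enumerate}
\item \textbf{Transformation \& discretization.} Each weight is replaced by one of $L+1$ labels, as in~\cite{XJL20}.
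\item \textbf{Smoothing.} The label frequencies of each network are computed and bounded away from zero. This plays the role of the noise injected in~\cite{XJL20}.
\item \textbf{Penalized likelihood.} A partial matching and a channel between labels are fitted jointly. The channel ranges over a finite grid, in the spirit of minimum complexity estimation~\cite{BC91}.
\end{enumerate}

\subsection{Transformation and discretization}

Fix a continuous increasing bijection $\Phi:\R\to(0,1)$ and an integer $L\ge1$ with
\begin{equation}\label{eq:L}
(L+1)^2\log(n^2+1)\le n .
\end{equation}
The label of a weight $x$ is $a(x)=\lceil L\Phi(x)\rceil$ if $x\ne0$, and $a(0)=0$. For $(X,Y)\sim P$, the mutual information lost by discretization is
\[
\Delta_L=I-I\bigl(a(X);a(Y)\bigr)\ge0 .
\]

\subsection{Smoothing}

Put $\epsilon=n^{-3/2}$. For labels $i,j\in\{0,\dots,L\}$, let
\[
\hat\mu_i=\frac{|\{e:a(A_e)=i\}|}{N}+\epsilon,\qquad
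\hat\nu_j=\frac{|\{e:a(B_e)=j\}|}{N}+\epsilon .
\]

\subsection{Penalized likelihood}

Let $\cR$ be the set of arrays $R(i|j)$, $0\le i,j\le L$, with entries in $\{k/(n^2+n):k=0,\dots,n^2\}$ and with $\sum_iR(i|j)\le1$ for every $j$. By~\eqref{eq:L}, $|\cR|\le e^n$. For $R\in\cR$ and a partial matching $\sigma$, define
\begin{align*}
\hat\kappa(R)&=\sum_{i,j}R(i|j)^{3/2}\,\hat\mu_i^{-1/2}\,\hat\nu_j,\\
\hat J(R,\sigma)&=\sum_{e\in\cE(\dom\sigma)}\log\frac{R\bigl(a(A_e)\,|\,a(B_{\sigma(e)})\bigr)}{\hat\mu_{a(A_e)}}-|\sigma|\log n-2n\log\bigl(1+\hat\kappa(R)\bigr).
\end{align*}
Let $(\hat R,\hat\sigma)$ maximize $\hat J$. The output $\hat\pi_L$ is any permutation extending $\hat\sigma$.

\section{Optimal overlap}\label{sec:main}

\subsection{Upper bound on the error}

\begin{theorem}\label{thm:adaptive}
There is a universal constant $C$ such that, for every $P$ with $D<\infty$, every $L$ satisfying~\eqref{eq:L}, and every $t>0$,
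\[
\frac1n\E\bigl|U_t\setminus T(\hat\pi_L)\bigr|\le\frac{C(1+D+n\Delta_L)}{t}.
\]
\end{theorem}

The estimator does not depend on $t$. No smoothness of $P$ is assumed, and regularity enters only through $\Delta_L$.

\subsection{Lower bound on the error}

\begin{theorem}\label{thm:oracle}
Let $D<\infty$ and $t>0$. Every estimator $\hat\pi$, even one that knows $P$, satisfies
\begin{equation}\label{eq:converse}
\frac1n\E\bigl|T(\hat\pi)\setminus U_{-t}\bigr|\le\sqrt{\frac{D+7}{t}} .
\end{equation}
On the other hand, a draw $\pi'$ from the posterior distribution of $\pi^*$ satisfies
\begin{equation}\label{eq:posterior}
\frac1n\E\bigl|U_t\setminus T(\pi')\bigr|\le\frac{D+7}{t}.
\end{equation}
Consequently,
\[
\omega(t)-\frac{D+7}{t}\le\OPT\le\omega(-t)+\sqrt{\frac{D+7}{t}} .
\]
\end{theorem}

The term $D$ cannot be removed from~\eqref{eq:posterior}; see Remark~\ref{rem:D}.

\subsection{Limiting overlap and adaptivity}\label{sec:limits}

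We now let $n\to\infty$. The first corollary concerns distributions under which no single pair is very informative.

\begin{corollary}\label{cor:aon}
Suppose $D=O(\log n/n)$, and put $\gamma_n=nI/2-\log n$.
\begin{itemize}
\item[(i)] If $\gamma_n\to-\infty$, then $\OPT\to0$.
\item[(ii)] If $\gamma_n\to+\infty$, then $\OPT\to1$. If also $n\Delta_L=o(\gamma_n)$, then $\E\,\ov(\hat\pi_L)\to1$.
\end{itemize}
\end{corollary}

For the general case, let $\Lambda$ be a finite measure on a bounded subset of $(0,\infty)$. Give the pairs in $\cE$ independent weights $x_e$, distributed as $\Lambda/n$ on $(0,\infty)$ and equal to zero otherwise. By Lemma~\ref{lem:local}, the limit
\[
\Psi_\Lambda(\tau)=\lim_{n\to\infty}\frac1n\E\max_{S\subseteq[n]}\{x(S)-\tau|S|\}
\]
exists. If $\Lambda$ has infinite mass but $\int x\,\Lambda(dx)<\infty$, we define $\Psi_\Lambda$ as the increasing limit, as $\eta\downarrow0$, of the corresponding functions for the restriction of $\Lambda$ to $(\eta,\infty)$. For a point mass, the same lemma gives $\Psi_{\lambda\delta_\alpha}(\tau)=\int(\alpha y-\tau)_+\,m_\lambda(dy)$.

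\begin{corollary}\label{cor:limit}
Suppose $D=O(1)$. Suppose that, for a measure $\Lambda$ on $(0,\infty)$ and a number $d\ge0$,
\begin{equation}\label{eq:levy}
nP(w>x\log n)\to\Lambda((x,\infty)),\qquad \frac{nI}{\log n}\to d+\int x\,\Lambda(dx)<\infty,
\end{equation}
where the first limit holds at every $x>0$ that is not an atom of $\Lambda$. Define the convex function
\[
\varphi(\tau)=\max_{z\in[0,1]}\Bigl\{\Psi_\Lambda(\tau-dz)-\frac{dz^2}{2}\Bigr\}.
\]
Then
\[
-\varphi'(1+)\le\liminf_n\OPT\le\limsup_n\OPT\le-\varphi'(1-).
\]
The same bounds hold for $\E\,\ov(\hat\pi_L)$ if $n\Delta_L=o(\log n)$. Every sequence of distributions with $D=O(1)$ and $nI=O(\log n)$ has a subsequence satisfying~\eqref{eq:levy}.
\end{corollary}

Thus, if $\varphi$ is differentiable at $1$, there is no asymptotic price for not knowing $P$ once $\Delta_L=o(I)$. Taking $\Lambda=0$ gives a jump from zero to one at $d=2$, and taking $d=0$ and $\Lambda=\lambda\delta_\alpha$ gives Du's bounds. At a point where $\varphi$ is not differentiable, the additive precision of Theorem~\ref{thm:oracle} can still decide the answer.

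\begin{corollary}\label{cor:atoms}
Consider correlated \ER{} graphs with $p=n^{-\alpha+o(1)}$ and $nps^2=\lambda$, where $\alpha\in(0,1]$ and $\lambda>0$ are fixed. Then
\[
\OPT\to\begin{cases}
m_\lambda\bigl((1/\alpha,\infty)\bigr)&\text{if }pn^\alpha\to\infty,\\
m_\lambda\bigl([1/\alpha,\infty)\bigr)&\text{if }pn^\alpha\to0 .
\end{cases}
\]
The estimator $\hat\pi_1$ attains these limits without knowing $p$ or $s$.
\end{corollary}

\subsection{Examples}

Let $\Phi$ be the standard Cauchy distribution function, and let $L\asymp\sqrt{n/\log n}$ be the largest integer satisfying~\eqref{eq:L}. This one estimator serves in all three examples. The claims are verified in Appendix~\ref{app:examples}.

\begin{example}[Gaussian weights]\label{ex:gauss}
Let $P$ be standard bivariate Gaussian with correlation $\rho$, where $\rho^2=O(\log n/n)$. If $n\rho^2-4\log n\to-\infty$, then $\OPT\to0$. If $n\rho^2-4\log n\to+\infty$, then $\E\,\ov(\hat\pi_L)\to1$.
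\end{example}

\begin{example}[Dependence of arbitrary shape]\label{ex:shape}
Fix $\mu$, $\nu$, and a bounded measurable function $k(x,y)$ that integrates to zero in each variable and has $\E_Qk^2=1$. Let $\ell=1+\rho k$ with $n\rho^2=c\log n$. Then $\OPT\to0$ if $c<4$, and $\E\,\ov(\hat\pi_L)\to1$ if $c>4$. The two weights may be uncorrelated, and $k$ need not be continuous.
\end{example}

\begin{example}[Sparse networks with accurate weights]\label{ex:sparse}
Take correlated \ER{} graphs with $p=n^{-\alpha}$, $\alpha\in(0,1)$, and $nps^2=\lambda$. Give a parent edge the weight $X$ in the first graph and $Y=X+n^{-\beta}X'\bmod1$ in the second, where $X,X'$ are independent and uniform on $(0,1)$ and $\beta\in(0,1/2)$. Unless $1/(\alpha+\beta)$ is an atom of $m_\lambda$, both $\OPT$ and $\E\,\ov(\hat\pi_L)$ tend to $m_\lambda((1/(\alpha+\beta),\infty))$. When $\alpha+\beta>1$, this is positive for every $\lambda>0$, even if the common edges form no giant component.
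\end{example}

\begin{remark}\label{rem:D}
In Example~\ref{ex:sparse}, take instead $s=1$, $p=\lambda/n$, and $\beta>1$, so that $D$ is of order $\log n$. All $w_e$ are nonnegative, and an edge has $w_e=(1+\beta)\log n-\log\lambda$. For $t=(\beta-1)\log n/3$ and large $n$, the core $U_t$ therefore contains both ends of every isolated edge, and there are order $n$ such edges. Exchanging the two ends leaves $A$ unchanged, so each is matched correctly with probability at most $1/2$.
\end{remark}

\section{Proof sketch}\label{sec:sketch}

Define the \emph{deficit} of a set $T\subseteq[n]$ by
\[
\delta(T)=\max_Sf(S)-f(T).
\]
We show that the set matched correctly by our estimator, or by a posterior draw, has deficit $O(n)$. We then show that such a set lies essentially between two cores. Whenever we condition on $\pi^*$, we relabel the second network so that $\pi^*$ is the identity.

\subsection{The orbit inequality}

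For a kernel $r:\R^2\to[0,\infty)$ and a partial matching $\sigma$, put
\[
F_r(\sigma)=\sum_{e\in\cE(\dom\sigma)}\log r(A_e,B_{\sigma(e)})-|\sigma|\log n .
\]
Note that $F_\ell(\pi^*|_S)=f(S)$. With $\pi^*$ the identity, let $k(v)$ be the length of the cycle of $\sigma$ through $v\in\dom\sigma$. Set $k(v)=\infty$ if the iterates of $v$ leave $\dom\sigma$. Let
\[
\theta_v=1-1/k(v),
\]
and for $x\in[0,1)$ let $\sigma_x$ be the restriction of $\sigma$ to $\{v:\theta_v\le x\}$. Every incorrectly matched vertex has $\theta_v\ge1/2$, so
\begin{equation}\label{eq:half}
\sigma_x=\pi^*|_{T(\sigma)}\qquad\text{for }0\le x<1/2 .
\end{equation}
Define
\[
M_r(\sigma)=\exp\Bigl(F_r(\sigma)-\int_0^1F_r(\sigma_x)\,dx\Bigr)
\]
if $F_r(\sigma)>-\infty$, and $M_r(\sigma)=0$ otherwise.

\begin{proposition}\label{prop:orbit}
Suppose $\int r(x,y)\,\mu(dx)\le1$ for every $y$, and let $K\ge\max\{\kappa,\E_Qr^{3/2}\}$. Then
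\[
\E\sum_\sigma M_r(\sigma)\le(K+2)^n,
\]
where the sum is over all partial matchings.
\end{proposition}

So for bounded $K$, the score of every matching is at most an average of the scores of its restrictions, plus $O(n)$. By~\eqref{eq:half}, half of that average is the score of its correct part.

\subsection{Analysis of the estimator and of the posterior}

If $\sigma$ maximizes the score, none of its restrictions scores higher. Its correct part must then be within $O(n)$ of the maximum. An error of this order also absorbs a union bound over $e^n$ channels, which is why the label probabilities can be learned at no cost.

\begin{proposition}\label{prop:alg}
Under~\eqref{eq:L}, we have $\E\,\delta(T(\hat\sigma))\le Cn(1+D+n\Delta_L)$.
\end{proposition}

A similar argument applies to the posterior, with the logarithm of its normalizing constant in place of the maximal score.

\begin{proposition}\label{prop:post}
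A posterior draw $\pi'$ satisfies $\E\,\delta(T(\pi'))\le2n\log(6e\kappa)$.
\end{proposition}

\subsection{Stability of the cores}

The weights $w_e$ take both signs, so $f$ is not supermodular. Because they are log-likelihood ratios, however, supermodularity fails by only $O(n)$.

\begin{proposition}\label{prop:stable}
There is a random variable $\xi\ge0$ with $\E\xi\le n\log3$ such that, for all $T\subseteq[n]$ and $t>0$,
\[
|U_t\setminus T|\le\frac{\delta(T)+\xi}{t}\qquad\text{and}\qquad|T\setminus U_{-t}|\le\frac{\delta(T)+\xi}{t}.
\]
\end{proposition}

Since $T(\hat\sigma)\subseteq T(\hat\pi_L)$, Propositions~\ref{prop:alg} and~\ref{prop:stable} prove Theorem~\ref{thm:adaptive}. Theorem~\ref{thm:oracle} follows from Propositions~\ref{prop:post} and~\ref{prop:stable} by comparing an arbitrary estimator with a posterior draw; see Appendix~\ref{app:oracle}.

\section{Conclusion}\label{sec:conclusion}

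We have identified the vertices that can be matched in correlated weighted graphs, and shown that discretization recovers them without knowledge of the weight distribution. Several questions remain.
\begin{enumerate}
\item Our bounds do not determine the overlap inside the critical windows, such as $n\rho^2=4\log n+O(1)$, or $p\asymp n^{-\alpha}$ when $1/\alpha$ is an atom of $m_\lambda$.
\item When $D$ is of order $\log n$, a single weight can identify an edge without identifying its orientation. A complete theory for this regime needs a modified core.
\item There is evidence that efficient algorithms cannot reach the information-theoretic thresholds even for \ER{} graphs~\cite{DDL23}. It would be useful to know which feature of $P$ governs matching in polynomial time.
\end{enumerate}

\appendix

\section{Proofs of Propositions~\ref{prop:orbit} and~\ref{prop:stable}}

We often use the following consequence of Jensen's inequality:
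\begin{equation}\label{eq:max}
\text{if }\E e^{X_i}\le c\text{ for }i=1,\dots,m,\quad\text{then}\quad\E\max_iX_i\le\log(cm).
\end{equation}

\subsection{Proof of Proposition~\ref{prop:orbit}}

Fix $\sigma$ with domain $S$, and let $c(\sigma)$ be its number of cycles, counting fixed points. Then $\sum_v\theta_v=|S|-c(\sigma)$. For $e=\{u,v\}\in\cE(S)$, put $\theta_e=\max(\theta_u,\theta_v)$ and $Y_e=r(A_e,B_{\sigma(e)})$. The pair $e$ is missing from $\sigma_x$ exactly when $x<\theta_e$. Hence, with the convention $0^0=1$,
\begin{equation}\label{eq:product}
M_r(\sigma)\le n^{c(\sigma)-|S|}\prod_{e\in\cE(S)}Y_e^{\theta_e}.
\end{equation}

The injection $e\mapsto\sigma(e)$ splits $\cE(S)$ into closed orbits and maximal chains $e_1\to\dots\to e_{m+1}$, where only $e_{m+1}$ lies outside $\cE(S)$. Different orbits and chains use disjoint sets of pairs, including the terminal ones, so their contributions to~\eqref{eq:product} are independent. The exponent $\theta_e$ is constant on each of them, and it equals $1$ on chains.

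\emph{Chains.} For distinct pairs $e_1\to\dots\to e_{m+1}$, we claim that
\begin{equation}\label{eq:chain}
\E\prod_{i=1}^mY_{e_i}\le1,\qquad\E\Bigl[Y_{e_m}^{1/2}\prod_{i=1}^mY_{e_i}\Bigr]\le K .
\end{equation}
The variable $B_{e_1}$ does not occur, so $A_{e_1}$ is independent of all other variables present. It occurs only in $Y_{e_1}$, and integrating it out gives a factor of at most one. After this step $B_{e_2}$ no longer occurs, and we repeat. The last factor contributes $\E_Qr\le1$ in the first product and $\E_Qr^{3/2}\le K$ in the second.

\emph{Closed orbits.} Let $e=\{u,v\}$ lie on a closed orbit $e_1,\dots,e_m$, with indices taken modulo $m$. Put $Y=\prod_iY_{e_i}$ and $V_j=\prod_{i\ne j}Y_{e_i}$. Each $V_j$ is a product along the $m$ distinct pairs $e_{j+1}\to\dots\to e_j$, so~\eqref{eq:chain} applies to it. The map $\sigma^m$ either fixes $u$ and $v$ or exchanges them.

In the first case $m\ge\max(k(u),k(v))$, so $\theta_e\le1-1/m$. By H\"older's inequality,
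\[
\E Y^{1-1/m}=\E\prod_jV_j^{1/m}\le\prod_j(\E V_j)^{1/m}\le1 .
\]
Jensen's inequality then gives $\E Y^{\theta_e}\le1$.

In the second case, $u$ and $v$ are opposite points of a cycle of length $2m$, and $\theta_e=1-1/(2m)$. For $m\ge2$, H\"older's inequality and the second bound in~\eqref{eq:chain} give
\[
\E Y^{1-1/(2m)}=\E\prod_j\bigl(V_jY_{e_{j-1}}^{1/2}\bigr)^{1/m}\le K .
\]
For $m=1$, we have $\E Y^{1/2}=\E_Q\,\ell r^{1/2}\le\kappa^{2/3}(\E_Qr^{3/2})^{1/3}\le K$.

\emph{Summation.} Each cycle of $\sigma$ produces at most one orbit of the second kind, and $K\ge1$. Therefore
\[
\E M_r(\sigma)\le(Kn)^{c(\sigma)}n^{-|S|}.
\]
For fixed $S$, choose the values $\sigma(v)$, $v\in S$, one at a time. At each step there are at most $n$ choices, and at most one of them closes a cycle. Thus $\sum_{\dom\sigma=S}(Kn)^{c(\sigma)}\le(Kn+n)^{|S|}$. Summing over $S$ gives $\sum_S(K+1)^{|S|}=(K+2)^n$. \qed

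\subsection{Proof of Proposition~\ref{prop:stable}}

For disjoint $V,V'\subseteq[n]$, let $w(V,V')$ be the sum of $w_e$ over pairs with one end in each set. Put $\xi=\max_{V,V'}\{-w(V,V')\}\ge0$. Since $\E_Pe^{-w}\le1$, inequality~\eqref{eq:max} gives $\E\xi\le n\log3$. For all sets $U$ and $T$,
\begin{equation}\label{eq:super}
f(U\cup T)+f(U\cap T)-f(U)-f(T)=w(U\setminus T,T\setminus U)\ge-\xi .
\end{equation}
For $U=U_t$, the definition of the core and~\eqref{eq:super} give
\[
t|U\setminus T|\le f(U)-f(U\cap T)\le f(U\cup T)-f(T)+\xi\le\delta(T)+\xi .
\]
For $U=U_{-t}$, they give
\[
t|T\setminus U|\le f(U)-f(U\cup T)\le f(U\cap T)-f(T)+\xi\le\delta(T)+\xi .
\]
This proves both claims. \qed

\section{Proof of Proposition~\ref{prop:alg}}

Let $\mu_i$ and $\nu_j$ be the label probabilities, and put $\bar\mu_i=\mu_i+\epsilon$ and $\bar\nu_j=\nu_j+\epsilon$. By~\eqref{eq:L}, we have $L+1\le\sqrt n$, so $(L+1)\epsilon\le1/n$. Define $\bar\kappa(R)$ like $\hat\kappa(R)$, with $\bar\mu,\bar\nu$ in place of $\hat\mu,\hat\nu$. Let
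\[
r_R(x,y)=\frac{R(a(x)|a(y))}{\bar\mu_{a(x)}},\qquad h(R)=\log(1+\bar\kappa(R)).
\]
We abbreviate $F_{r_R}$ and $M_{r_R}$ to $F_R$ and $M_R$, and put $J(R,\sigma)=F_R(\sigma)-2nh(R)$.

\subsection{Estimation of the marginals}

\begin{lemma}\label{lem:marginal}
There is a random variable $X\ge0$ with $\E X\le Cn$ such that $J-X\le\hat J\le J+X$ for all $R$ and $\sigma$.
\end{lemma}

\begin{proof}
Put $b_e=\log(\hat\mu_{a(A_e)}/\bar\mu_{a(A_e)})$ and $\zeta=\max_i|\log(\hat\mu_i/\bar\mu_i)|+\max_j|\log(\hat\nu_j/\bar\nu_j)|$. Since $e^{-\zeta}\bar\kappa\le\hat\kappa\le e^\zeta\bar\kappa$, we may take $X=\max_S|b(S)|+2n\zeta$.

By Bernstein's inequality, $\Prob(|\hat\mu_i-\bar\mu_i|>\bar\mu_i/2)\le2e^{-N\epsilon/10}\le2e^{-\sqrt n/40}$, and the same holds for $\hat\nu_j$. Outside these events $\zeta\le2\log2$, and always $\zeta\le2\log(1+1/\epsilon)$. Hence $\E\zeta\le C$.

The vector $\hat\mu$ takes at most $(N+1)^{L+1}\le e^n$ values. Each such value $q$ has $\sum_iq_i\le1+1/n$. So for fixed $q$ and $\cE'\subseteq\cE$,
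\[
\E\prod_{e\in\cE'}\frac{q_{a(A_e)}}{\bar\mu_{a(A_e)}}\le(1+1/n)^N\le e^{n/2}.
\]
Let $X'$ be the maximum of $\sum_{e\in\cE'}b_e$ over all sets $\cE'$ of the form $\cE(S)$ or $\cE\setminus\cE(S)$. Applying~\eqref{eq:max} to all pairs $(q,\cE')$ gives $\E X'\le Cn$. With $N_i=|\{e:a(A_e)=i\}|$, the log-sum inequality gives
\[
b([n])\ge\sum_iN_i\log\frac{N_i}{N\bar\mu_i}\ge-N\log(1+1/n)\ge-n/2 .
\]
Thus $-n/2-X'\le b(S)\le X'$ for every $S$.
\end{proof}

\subsection{The cost of discretization}

\begin{lemma}\label{lem:discrete}
There is $R^*\in\cR$ with $\bar\kappa(R^*)\le4\kappa$ such that $X_1=\max_S\{f(S)-F_{R^*}(\pi^*|_S)\}$ satisfies $\E X_1\le N\Delta_L+2n$.
\end{lemma}

\begin{proof}
Let $P(i|j)$ be the conditional probability of the first label given the second, set to zero if $\nu_j=0$. Take $R^*(i|j)=\lceil n^2P(i|j)\rceil/(n^2+n)$. Then $R^*\in\cR$ and
\[
\frac{P(i|j)}{1+1/n}\le R^*(i|j)\le P(i|j)+n^{-2}.
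\]
The ratio $P(i|j)/\mu_i$ is the conditional expectation of $\ell$ under $Q$ given the labels. By Jensen's inequality, $\sum_{i,j}P(i|j)^{3/2}\bar\mu_i^{-1/2}\nu_j\le\kappa$. Splitting $\bar\nu_j=\nu_j+\epsilon$, we obtain
\[
\bar\kappa(R^*)\le\sqrt2\,\kappa+\sqrt2\,(L+1)n^{-3}\epsilon^{-1/2}+(L+1)\epsilon^{1/2}\le4\kappa .
\]

Write $r=r_{R^*}$. Then
\[
\E_P\log\frac{\ell}{r}\le\Delta_L+\log(1+1/n)+\sum_i\mu_i\log\frac{\bar\mu_i}{\mu_i}\le\Delta_L+\frac2n .
\]
Let $v_e$ be the value of $\log(\ell/r)$ at $(A_e,B_{\pi^*(e)})$. Then $X_1=v([n])+\max_S\sum_{e\notin\cE(S)}(-v_e)$. The first term has mean at most $N\Delta_L+n$. Since $\E e^{-v_e}\le\E_Qr\le1$, the second has mean at most $n\log2$ by~\eqref{eq:max}.
\end{proof}

\subsection{Main argument}

Each $r_R$ satisfies $\int r_R(x,y)\,\mu(dx)\le1$ and $\E_Qr_R^{3/2}\le\bar\kappa(R)$. We may therefore apply Proposition~\ref{prop:orbit} with $K=\kappa+\bar\kappa(R)$, for which $K+2\le(\kappa+2)e^{h(R)}$. Define
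\[
X_2=\log\sum_{R\in\cR}\sum_\sigma e^{-nh(R)}M_R(\sigma),\qquad X_3=\max_{R,S}\{F_R(\pi^*|_S)-f(S)\}.
\]
Jensen's inequality gives $\E X_2\le n+n\log(\kappa+2)$. Since $\E_P(r_R/\ell)\le1$, inequality~\eqref{eq:max} gives $\E X_3\le2n$.

Let $T=T(\hat\sigma)$. By Lemma~\ref{lem:marginal},
\begin{equation}\label{eq:near}
J(\hat R,\hat\sigma)\ge J(R,\sigma)-2X\qquad\text{for all }R\text{ and }\sigma .
\end{equation}
In particular, $F_{\hat R}(\hat\sigma)$ is finite, and $F_{\hat R}(\hat\sigma_x)\le F_{\hat R}(\hat\sigma)+2X$ for every $x$. For $x<1/2$, equation~\eqref{eq:half} gives $F_{\hat R}(\hat\sigma_x)\le f(T)+X_3$. By the definition of $X_2$,
\[
F_{\hat R}(\hat\sigma)\le\frac{f(T)+X_3}{2}+\frac{F_{\hat R}(\hat\sigma)+2X}{2}+X_2+nh(\hat R).
\]
This rearranges to
\[
J(\hat R,\hat\sigma)\le f(T)+X_3+2X+2X_2 .
\]
On the other hand, taking $R=R^*$ and $\sigma=\pi^*|_{U_0}$ in~\eqref{eq:near} gives
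\[
J(\hat R,\hat\sigma)\ge\max_Sf(S)-X_1-2n\log(1+4\kappa)-2X .
\]
Hence $\delta(T)\le4X+X_1+2X_2+X_3+2n\log(1+4\kappa)$. Taking expectations proves the proposition. \qed

\section{Proof of Theorem~\ref{thm:oracle}}\label{app:oracle}

Write $F=F_\ell$. The posterior probability of a permutation $\pi$ is $e^{F(\pi)}/Z$, where $Z=\sum_\pi e^{F(\pi)}$. Put $G(\pi)=\max_SF(\pi|_S)$. Given $(A,B)$, the permutations $\pi^*$ and $\pi'$ are independent and identically distributed. This standard fact is often called the Nishimori identity.

\subsection{The normalizing constant}

\begin{lemma}\label{lem:Z}
We have $\E[e^{G(\pi^*)}/Z]\le(2e)^n$.
\end{lemma}

\begin{proof}
Take $\pi^*$ to be the identity. Fix $S$, put $m=n-|S|$, and let $\Gamma$ be the group of the $m!$ permutations that fix $S$ pointwise. Define
\[
Z_S=\frac1{m!}\sum_{\pi\in\Gamma}\ \prod_{e\notin\cE(S)}\ell(A_e,B_{\pi(e)}).
\]
Keeping only the terms of $Z$ indexed by $\Gamma$ gives $Z\ge e^{f(S)}n^{-m}m!\,Z_S\ge e^{f(S)-n}Z_S$.

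The function $Z_S$ is the density of $(A_e,B_e)_{e\notin\cE(S)}$, with respect to a product of copies of $Q$, when the true permutation is uniform on $\Gamma$. Under that mixture, $\E[1/Z_S]\le1$. Moreover, $Z_S$ is unchanged when $B$ is relabeled by an element of $\Gamma$. Its distribution is therefore the same for every true permutation in $\Gamma$, and $\E[1/Z_S]\le1$ under the identity as well. Thus $\E[e^{f(S)}/Z]\le e^n$. Summing over $S$ completes the proof.
\end{proof}

\subsection{Proof of Proposition~\ref{prop:post}}

Put
\[
W_1=\log Z-\int_0^1F(\pi'_x)\,dx,\qquad W_2=G(\pi')-\log Z .
\]
Averaging over $\pi'$ and applying Proposition~\ref{prop:orbit} with $r=\ell$ and $K=\kappa$, we get
\[
\E e^{W_1}=\E\sum_\pi M_\ell(\pi)\le(3\kappa)^n .
\]
Since $(A,B,\pi')$ has the same law as $(A,B,\pi^*)$, Lemma~\ref{lem:Z} gives $\E e^{W_2}\le(2e)^n$.

Let $T=T(\pi')$. By~\eqref{eq:half} and the definition of $G$,
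\[
W_1+W_2=\int_0^1\{G(\pi')-F(\pi'_x)\}\,dx\ge\tfrac12\{G(\pi')-F(\pi'|_T)\}\ge0 .
\]
The Cauchy--Schwarz inequality gives $\E e^{(W_1+W_2)/2}\le(6e\kappa)^{n/2}$, so $\E(W_1+W_2)\le n\log(6e\kappa)$. Finally, $T$ is the set on which $\pi'$ and $\pi^*$ agree, so it is unchanged when they are exchanged. Hence $G(\pi')-F(\pi'|_T)$ has the same law as $G(\pi^*)-F(\pi^*|_T)=\delta(T)$. \qed

\subsection{Main argument}

We have $2\log(6e\kappa)+\log3\le D+7$. Propositions~\ref{prop:post} and~\ref{prop:stable} therefore give~\eqref{eq:posterior}, and also
\begin{equation}\label{eq:outside}
\frac1n\E|T(\pi')\setminus U_{-t}|\le\frac{D+7}{t}.
\end{equation}

Let $\hat\pi$ be any estimator. Given $(A,B,\hat\pi)$, the permutations $\pi^*$ and $\pi'$ are still independent posterior draws. Put
\[
q_v=\Prob\bigl(\pi^*(v)=\hat\pi(v),\ v\notin U_{-t}\ \big|\ A,B,\hat\pi\bigr).
\]
The event $\pi'(v)=\hat\pi(v)$ has conditional probability at least $q_v$, and it is conditionally independent of the event defining $q_v$. Together the two events imply $v\in T(\pi')\setminus U_{-t}$. Hence $\sum_v\E q_v^2\le\E|T(\pi')\setminus U_{-t}|$. By the Cauchy--Schwarz inequality and~\eqref{eq:outside},
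\[
\frac1n\E|T(\hat\pi)\setminus U_{-t}|=\frac1n\sum_v\E q_v\le\Bigl(\frac1n\sum_v\E q_v^2\Bigr)^{1/2}\le\sqrt{\frac{D+7}{t}} .
\]
This is~\eqref{eq:converse}. The bounds on $\OPT$ follow at once. \qed

\section{Proofs of the corollaries}\label{app:limits}

Define $g(t)=n^{-1}\E\max_S\{f(S)-t|S|\}$. Using $U_t$ as a candidate at level $t'$ shows that $g(t')\ge g(t)-(t'-t)\omega(t)$. Thus, for $t>0$,
\begin{equation}\label{eq:slopes}
\omega(t)\ge\frac{g(t)-g(2t)}{t},\qquad\omega(-t)\le\frac{g(-2t)-g(-t)}{t}.
\end{equation}
In view of Theorems~\ref{thm:adaptive} and~\ref{thm:oracle}, it suffices to compute $g$ with error $o(t)$.

\subsection{Proof of Corollary~\ref{cor:aon}}

For all $y>0$, we have
\[
y(\log y)^2\max(y,1/y)^{1/4}\le C\bigl\{y^{3/2}-1-\tfrac32(y-1)\bigr\}.
\]
Indeed, the right side is positive except at $y=1$, both sides have a double zero there, and their ratio tends to zero at $0$ and $\infty$. Setting $y=\ell$ and integrating against $Q$ gives $\E_P[w^2e^{|w|/4}]\le C(\kappa-1)\le C\log n/n$. Put $\bar w_e=w_e-I$. By Taylor's theorem, there is a constant $\eta\in(0,1/4]$ such that
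\[
\log\E e^{\pm\eta\bar w_e}\le C\eta^2\,\frac{\log n}{n}\le\frac{\eta\log n}{4n}.
\]

For $S\subseteq[n]$, write $z=|S|/n$ and $b_S=z(1-z)n\log n/2$. If $z\le1/2$, then $|\cE(S)|\le2z(1-z)n^2$, so $\E e^{\eta(\bar w(S)-b_S)}\le1$. If $z>1/2$, then $|\cE\setminus\cE(S)|\le2z(1-z)n^2$, so $\E e^{\eta(\bar w(S)-\bar w([n])-b_S)}\le1$. Also $\E|\bar w([n])|\le(N\,\E_Pw^2)^{1/2}=o(n)$. By~\eqref{eq:max},
\[
\E\max_S\{\bar w(S)-b_S\}\le Cn .
\]
Since $\E w(S)\le z^2n(\gamma_n+\log n)$, it follows that
\[
g(t)\le\max_{z\in[0,1]}\Bigl\{z^2\bigl(\gamma_n+\tfrac12\log n\bigr)-z\bigl(t+\tfrac12\log n\bigr)\Bigr\}+C .
\]
For $|t|\le\frac12\log n$, the function in braces is either convex or nonpositive, so its maximum is at most $(\gamma_n-t)_+$. Taking $S=\emptyset$ or $S=[n]$ gives a matching lower bound. Hence $g(t)=(\gamma_n-t)_+ +O(1)$, uniformly in this range.

Now take $t=\min(|\gamma_n|,\log n)/4$, which is of order $|\gamma_n|$ because $I\le D$. By~\eqref{eq:slopes}, we have $\omega(-t)\to0$ in case (i) and $\omega(t)\to1$ in case (ii). \qed

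\subsection{Dense subgraphs of sparse weighted graphs}

For nonnegative weights $(x_e)$, let $V(\tau)=\max_S\{x(S)-\tau|S|\}$. The function $V/n$ is convex and $1$-Lipschitz.

We use two published results. The first concerns the extragradient method~\cite{Nem04}. Let $H(z,y)$ be smooth, concave in $z$ and convex in $y$, on a product of compact convex subsets of Euclidean spaces that contains the origin. Suppose the field $(-\nabla_zH,\nabla_yH)$ is $1$-Lipschitz. Start at the origin and perform $k$ iterations, each consisting of two projected gradient steps of size $1/\sqrt2$. Then the averaged iterate has duality gap at most $\max\|(z,y)\|^2/k$.

The second concerns balanced loads~\cite{Haj90}. Split each edge of a graph fractionally between its endpoints, and call the total received by a vertex its load. The splitting is \emph{balanced} if no edge gives a positive share to an endpoint whose load is strictly larger than that of the other. Balanced splittings exist and all give the same loads. For $G(n,\lambda/n)$, the empirical distribution of these loads converges weakly in probability to a deterministic law $m_\lambda$~\cite{AS16}.

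\begin{lemma}\label{lem:local}
\begin{itemize}
\item[(a)] Let the $x_e$ be independent and identically distributed in $[0,C]$. Suppose that $n$ times their law, restricted to $(0,C]$, converges weakly to a finite measure $\Lambda$. Then $V(\tau)/n$ converges in $L^1$ to a constant $\Psi_\Lambda(\tau)$ that depends only on $\Lambda$ and $\tau$.
\item[(b)] For $G(n,\lambda/n)$ with unit weights, uniformly for $\tau$ in bounded sets,
\[
\frac1n\E V(\tau)=\int(y-\tau)_+\,m_\lambda(dy)+O\Bigl(\frac1{\log n}\Bigr).
\]
\end{itemize}
\end{lemma}

\begin{proof}
Consider the graph of pairs with $x_e>0$, oriented arbitrarily, and put $\deg(v)=\sum_{e\ni v}x_e$. For $z_v\in[0,1]$ and $y_e\in[-1,1]$, let
\[
H(z,y)=\sum_{e=(u,v)}x_e\Bigl\{\frac{z_u+z_v}{2}+y_e\,\frac{z_u-z_v}{2}\Bigr\}-\tau\sum_vz_v .
\]
Then $\min_yH=\sum_ex_e\min(z_u,z_v)-\tau\sum_vz_v$. This is the average of $x(S)-\tau|S|$ over the level sets $S=\{v:z_v>c\}$, $c\in(0,1)$. Hence $\max_z\min_yH=V(\tau)$.

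Use the Euclidean norms $\|z\|^2=\sum_v(1+\deg(v))z_v^2$ and $\|y\|^2=\sum_ex_ey_e^2$. By the Cauchy--Schwarz inequality, the bilinear part of $H$ is at most $\|z\|\,\|y\|$ in absolute value, so the field is $1$-Lipschitz. The averaged iterate $(\bar z,\bar y)$ after $k$ iterations therefore satisfies
\[
|H(\bar z,\bar y)-V(\tau)|\le\frac{n+3x([n])}{k}.
\]
In these norms, projection acts on each coordinate separately. A gradient step at a vertex uses only its incident edges, and a step at an edge uses only its endpoints. Reversing an edge only changes the sign of $y_e$. Grouping the terms of $H$ by $\bar z_v$ thus gives $H(\bar z,\bar y)=\sum_v\psi_k(v)$, where $\psi_k(v)$ is a function of the weighted ball of radius $2k+2$ around $v$. This function is continuous in the weights, and $|\psi_k(v)|\le\deg(v)+|\tau|$. Consequently,
\begin{equation}\label{eq:local}
\bigl|n^{-1}\E V(\tau)-\E\psi_k(1)\bigr|\le C/k .
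\end{equation}

(a) For fixed $k$, the ball converges in law to the corresponding ball in the Galton--Watson tree whose offspring edge weights form a Poisson process of intensity $\Lambda$. Since $\E\deg(1)^2\le C$, the mean $\E\psi_k(1)$ converges to its value $\psi_k^*$ on the tree. Letting $k\to\infty$ in~\eqref{eq:local} shows that $n^{-1}\E V(\tau)$ has a limit $\Psi_\Lambda(\tau)$, and that $|\Psi_\Lambda(\tau)-\psi_k^*|\le C/k$ for every $k$. Changing one weight changes $V(\tau)$ by at most the same amount. So $\mathrm{Var}\,V(\tau)\le Cn$ by the Efron--Stein inequality, which gives convergence in $L^1$.

(b) Take $k=\lfloor c\log n\rfloor$, with $c$ so small that the ball in the tree has expected size at most $n^{1/8}$ for large $n$. This ball has at most $n^{1/4}$ vertices with probability at least $1-n^{-1/8}$. Breadth-first explorations of the graph and the tree, up to $n^{1/4}$ vertices, can be coupled with failure probability $O(n^{-1/2})$. The Cauchy--Schwarz inequality then gives $\E\psi_k(1)-\psi_k^*=O(n^{-1/16})$. With~\eqref{eq:local}, this proves the stated rate.

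It remains to identify the limit. The number of edges inside $S$ is at most the total balanced load of $S$, with equality when $S$ is the set of vertices of load greater than $\tau$. Hence $V(\tau)=\sum_v(\mathrm{load}(v)-\tau)_+$. Loads are bounded by degrees and so are uniformly integrable. The limit is therefore $\int(y-\tau)_+\,m_\lambda(dy)$.
\end{proof}

\subsection{Proof of Corollary~\ref{cor:limit}}

Since $\E_Pe^{w/2}=\kappa=O(1)$, the measure $\Lambda$ is carried by $(0,2]$, and $\E_P[w;\,w>3\log n]=O(n^{-3/2}\log n)$. Pairs with $w_e>3\log n$ therefore contribute $o(1)$ to $g$. Fix $\eta\in(0,1)$ that is not an atom of $\Lambda$, and put
\[
v_e=w_e\mathbf 1\{w_e\le\eta\log n\},\qquad x_e=\frac{w_e}{\log n}\mathbf 1\{\eta\log n<w_e\le3\log n\}.
\]
By~\eqref{eq:levy}, $n\E v_e/\log n$ tends to $d_\eta=d+\int_{(0,\eta]}x\,\Lambda(dx)$. The weights $x_e$ satisfy Lemma~\ref{lem:local}(a) with $\Lambda_\eta$, the restriction of $\Lambda$ to $(\eta,\infty)$.

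We first show that $v(S)$ is uniformly close to its mean. Let $\chi(y)=y-1+e^{-y}\ge0$, so that $\E_P\chi(w)\le I$. We have $y^2\le C(1+y)\chi(y)$ for $y\ge0$, and $y^2e^{|y|/2}\le C\chi(y)$ for $y<0$. With $\theta=\pm1/(\sqrt\eta\log n)$ and $n$ large, Taylor's theorem gives
\[
\log\E e^{\theta(v_e-\E v_e)}\le\theta^2\,\E\bigl[v_e^2e^{|\theta v_e|}\bigr]\le C\theta^2(\eta\log n)I\le C/n,
\]
where $C$ does not depend on $\eta$. By~\eqref{eq:max},
\[
\E\max_S|v(S)-\E v(S)|\le C\sqrt\eta\,n\log n .
\]

Consequently, for fixed $\tau$,
\[
\frac{g((\tau-1)\log n)}{\log n}=\E\max_S\Bigl\{\frac{x(S)-\tau|S|}{n}+\frac{d_\eta|S|^2}{2n^2}\Bigr\}+O(\sqrt\eta)+o(1).
\]
For $y\in[0,1]$, we have $y^2/2=\max_{z\in[0,1]}(zy-z^2/2)$. The maximum over $S$ therefore equals
\[
\max_{z\in[0,1]}\bigl\{n^{-1}V(\tau-d_\eta z)-d_\eta z^2/2\bigr\}.
\]
By Lemma~\ref{lem:local}(a) and the Lipschitz property, its mean converges to the same expression with $\Psi_{\Lambda_\eta}$ in place of $V/n$. Letting $\eta\downarrow0$ gives $g((\tau-1)\log n)/\log n\to\varphi(\tau)$. Now apply~\eqref{eq:slopes} and Theorems~\ref{thm:adaptive} and~\ref{thm:oracle} with $t=c\log n$. Letting $n\to\infty$ and then $c\downarrow0$ proves the bounds.

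For the last assertion, note that $P(w>x\log n)\le I/(x\log n-1)=O(1/n)$ for each $x>0$. Helly's theorem gives a subsequence along which the tails and $nI/\log n$ converge. No mass escapes to infinity, because $\kappa$ is bounded. Finally, $I\ge\E_P[w-1;\,w>\eta\log n]$ for every $\eta>0$. So the limit of $nI/\log n$ is at least $\int x\,\Lambda(dx)$, which means that $d\ge0$. \qed

\subsection{Proof of Corollary~\ref{cor:atoms}}

Here $D\le\log2$ and $\Delta_1=0$. The likelihood ratios are
\[
\ell(1,1)=\frac1p,\qquad\ell(1,0)=\ell(0,1)=1-\frac{s(1-p)}{1-ps},\qquad\ell(0,0)=1+\frac{ps^2(1-p)}{(1-ps)^2}.
\]
Put $b=\log(1/p)$. Write $w_e=bx_e+v_e$, where $x_e$ indicates a common edge. The common edges form a copy of $G(n,\lambda/n)$. We have $\E e^{-v_e}\le1+\lambda/n$ and
\[
\E e^{v_e}=1-P(1,1)+Q(1,1)+\sum_{(i,j)\ne(1,1)}Q(i,j)\bigl(\ell(i,j)-1\bigr)^2\le1+C/n .
\]
By~\eqref{eq:max}, $\E\max_S|v(S)|\le Cn$. Let $\Psi(\tau)=\int(y-\tau)_+\,m_\lambda(dy)$, and put $\gamma=\alpha^{-1}\log(pn^\alpha)=o(\log n)$, so that $\log n=b/\alpha+\gamma$. Lemma~\ref{lem:local}(b) gives, uniformly for $|t|\le\log n$,
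\[
g(t)=b\,\Psi\Bigl(\frac1\alpha+\frac{\gamma+t}{b}\Bigr)+O(1).
\]

Take $t=|\gamma|/4\to\infty$. Up to $o(1)$, each quotient in~\eqref{eq:slopes} is the average of $m_\lambda((\tau,\infty))$ over an interval of values of $\tau$ whose endpoints tend to $1/\alpha$. If $\gamma\to+\infty$, both intervals lie strictly to the right of $1/\alpha$, and both quotients tend to $m_\lambda((1/\alpha,\infty))$. If $\gamma\to-\infty$, both lie strictly to the left, and both quotients tend to $m_\lambda([1/\alpha,\infty))$. Theorems~\ref{thm:adaptive} and~\ref{thm:oracle} complete the proof. \qed

\section{Proofs of examples}\label{app:examples}

\paragraph{Example~\ref{ex:gauss}.} We have $D\le\log\E_Q\ell^2=-\log(1-\rho^2)$ and $nI/2=n\rho^2/4+o(1)$. The chain rule, symmetry, and the capacity of the Gaussian channel give
\[
\Delta_L\le2I\bigl(X;Y\mid a(X)\bigr)\le\frac{\rho^2}{1-\rho^2}\,\E\,\mathrm{Var}\bigl(X\mid a(X)\bigr).
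\]
Bins that meet $[-\log n,\log n]$ have width $O(\log^2n/L)$. The other bins contribute at most $\E[X^2;\,|X|>\log n]$ to the expected variance. So $n\Delta_L\to0$, and Corollary~\ref{cor:aon} applies.

\paragraph{Example~\ref{ex:shape}.} We have $D\le\rho^2$ and $I=\rho^2/2+O(|\rho|^3)$. Let $k_L$ and $\ell_L$ be the conditional expectations of $k$ and $\ell$ under $Q$ given the labels. For large $n$,
\[
\Delta_L=\E_Q\,\ell\log\frac{\ell}{\ell_L}\le\E_Q\frac{(\ell-\ell_L)^2}{\ell_L}\le2\rho^2\,\E_Q(k-k_L)^2 .
\]
The last expectation tends to zero, because continuous functions of compact support are dense in $L^2(Q)$ and the bins shrink uniformly on compact sets. So $n\Delta_L=o(\log n)$, and Corollary~\ref{cor:aon} applies.

\paragraph{Example~\ref{ex:sparse}.} On common edges $\ell=n^{\alpha+\beta}$, and elsewhere $\ell$ is as in the proof of Corollary~\ref{cor:atoms}. Since $\alpha+\beta<2$, we have $\kappa=O(1)$. The exponential moment bounds in that proof give $nI=\lambda(\alpha+\beta)\log n+O(1)$. Thus~\eqref{eq:levy} holds with $\Lambda=\lambda\delta_{\alpha+\beta}$ and $d=0$.

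Each value of $a(Y)$ has probability $O(1/L)$, and given $a(X)$ there are $O(Ln^{-\beta})$ possible values. Hence $I(a(X);a(Y))\ge\beta\log n-C$. Since $I(X;Y)=\beta\log n$, we get $\Delta_L\le C\lambda/n$, and Corollary~\ref{cor:limit} applies.

Finally, for each fixed $j$, a positive fraction of the vertices of $G(n,\lambda/n)$ lie in tree components with $j$ vertices, and these have load $1-1/j$. If $\alpha+\beta>1$, this exceeds $1/(\alpha+\beta)$ for large $j$.

\end{document}
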